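\documentclass{article}
\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}
\title{Half-flat nilmanifolds by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Conti's classification of the $6$-dimensional nilmanifolds with an invariant half-flat $\SU(3)$-structure, including its cohomological criterion. Non-existence follows from the rank of a skew-symmetric form, and existence from a single ansatz. The proof needs no spectral sequence, no enumeration of coherent splittings and no computer.
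\end{abstract}

\vskip5pt\centerline{\small\textbf{MSC classification}: Primary 53C25; Secondary 53C29, 17B30}\vskip15pt

An $\SU(3)$-structure on a $6$-manifold is determined by its fundamental $2$-form $\omega$ and the real part $\psi$ of its complex volume form. It is called half-flat \cite{ChiossiSalamon} when
\begin{equation}
\label{eqn:HalfFlat}
d(\omega^2)=0,\qquad d\psi=0.
\end{equation}
Such structures are the initial data for Hitchin's evolution equations \cite{Hitchin}, whose solutions are metrics with holonomy contained in $\Gtwo$. For invariant structures on a nilmanifold, \eqref{eqn:HalfFlat} is a system of algebraic equations on a nilpotent Lie algebra.

Following partial results in \cite{ChiossiSwann,ContiTomassini}, Conti \cite{Conti} showed that this system can be solved on exactly $24$ of the $34$ nilpotent Lie algebras of dimension six. He also characterized them: they are the algebras that have a \emph{coherent splitting}, and on which a certain cohomological invariant $h^{0,3}$ is nonzero for every such splitting. His proof lists a frame for each of the $24$ algebras. It then determines all their coherent splittings, and shows that $h^{0,3}\neq0$ by a case analysis on the first Betti number. Eight further algebras are excluded by means of the spectral sequence of a double complex, and the last two by a separate argument.

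The obstruction was later freed from homological algebra by Schulte-Hengesbach \cite[Proposition 4.2]{SH}. Freibert and Schulte-Hengesbach \cite[Section 3]{FSH} recast it as an identity involving all closed $3$-forms and $4$-forms, which they check by computer algebra in their applications. Both papers are aimed at direct sums of Lie algebras, and neither reproves the nilpotent classification.

\smallskip
In this paper we prove Conti's theorem in full from three observations.
\begin{itemize}
\item For a nonzero $1$-form $x$, the pairing $(\beta,\gamma)\mapsto x\wedge\beta\wedge\gamma\wedge\psi$ on $1$-forms has rank four. This accounts for all ten negative cases; the only input is the exactness of four or five monomials on each algebra.
\item Contracting $\omega^2$ with a central vector gives a closed $3$-form. Consequently, $h^{0,3}\neq0$ for every coherent splitting of a half-flat nilpotent Lie algebra, and the splittings never have to be listed.
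\item One ansatz covers all $24$ positive cases. Seven of them are settled at once by rotating a phase; for the others, half-flatness is read off from the coefficients in a table of eleven rows.
\end{itemize}
Like the original, our proof relies on the list of nilpotent Lie algebras, but it uses no result of \cite{Conti}. We do owe to that paper the strategy of confining $Jx$ to a fixed subspace and contradicting $x\wedge Jx\wedge\omega^2\neq0$, where $J$ is the almost complex structure. The exact $3$-forms used for the last two algebras also come from there, and several of our structures are essentially those of Conti's table. Contraction with a central vector and rotation of the phase are familiar devices; see for instance \cite[Section 3]{BFF} and \cite[Section 3]{SH} respectively.

\section{$\SU(3)$-structures on nilpotent Lie algebras}
In this section we fix the notation and prove two facts about $\SU(3)$-structures, one for each direction of the classification.

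Throughout, $\lie{g}$ is a real Lie algebra of dimension six, and $Z^k$ is the space of closed forms in $\Lambda^k\lie{g}^*$. We omit the wedge between $1$-forms, and write $e^{ij}$ for $e^i\wedge e^j$. An expression such as $(0,0,0,0,12,15)$ lists the differentials of a basis $e^1,\dotsc,e^6$ of $\lie{g}^*$; in this example $de^5=e^{12}$, $de^6=e^{15}$, and the other elements are closed. If $\lie{g}$ is nilpotent, it is unimodular, so all $5$-forms are closed. By the Leibniz rule, we then have
\begin{equation}
\label{eqn:Stokes}
d\beta\wedge\gamma=0\quad\text{for all }\beta\in\Lambda^{5-k}\lie{g}^*,\ \gamma\in Z^k.
\end{equation}

An \emph{$\SU(3)$-structure} on $\lie{g}$ is a pair of the form
\begin{equation}
\label{eqn:SU3}
\omega=\eta^{12}+\eta^{34}+\eta^{56},\qquad \psi=\eta^{135}-\eta^{146}-\eta^{236}-\eta^{245},
\end{equation}
where $\eta^1,\dotsc,\eta^6$ is a basis of $\lie{g}^*$; thus $\psi$ is the real part of $(\eta^1+i\eta^2)(\eta^3+i\eta^4)(\eta^5+i\eta^6)$. An invariant $\SU(3)$-structure on a nilmanifold $\Gamma\backslash G$ is the same as an $\SU(3)$-structure on the Lie algebra of $G$, so we work with Lie algebras only.

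\begin{proposition}
\label{prop:rank}
Let $(\omega,\psi)$ be an $\SU(3)$-structure on $\lie{g}$, and let $x$ be a nonzero $1$-form. Suppose that $F,F'$ are subspaces of $\lie{g}^*$ with
\[\dim F+\dim F'=8,\qquad x\wedge F\wedge F'\wedge\psi=0.\]
Then $x\wedge y\wedge\omega^2\neq0$ for some $y$ in $F$.
\end{proposition}
\begin{proof}
The group $\SU(3)$ preserves \eqref{eqn:SU3} and is transitive on $S^5$, so after rescaling $x$ we may take $x=\eta^1$. Then
\[x\wedge\psi=-\eta^{12}\wedge(\eta^{36}+\eta^{45}),\]
so the skew-symmetric pairing $(\beta,\gamma)\mapsto x\wedge\beta\wedge\gamma\wedge\psi$ on $\lie{g}^*$ has kernel $K=\Span{\eta^1,\eta^2}$. The orthogonal space of $F$ has dimension $6-\dim F+\dim(F\cap K)$ and contains $F'$. Hence $\dim(F\cap K)\geq2$, so $F$ contains $y=\eta^2$. Finally, $\eta^{12}\wedge\omega^2=2\eta^{123456}$.
\end{proof}

\begin{proposition}
\label{prop:ansatz}
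Let $\lie{g}$ be nilpotent, let $x,y,u,v,w,t$ be a basis of $\lie{g}^*$, and put $\tau=xu+yv$. Suppose that
\begin{itemize}
\item[(a)] in the differential of each basis element, $wt$ does not occur, and $xv$, $yu$ have the same coefficient;
\item[(b)] $d\tau=0$;
\item[(c)] $\tau\wedge dt=\lambda\,d(uvw-xyw)$ for some real $\lambda\neq0$.
\end{itemize}
Then $\lie{g}$ has a half-flat structure.
\end{proposition}
\begin{proof}
For $(\eta^1,\dotsc,\eta^6)=(x,v,y,-u,\lambda w,t)$, the forms \eqref{eqn:SU3} are
\[\omega=xv-yu+\lambda wt,\qquad \psi=\tau\wedge t-\lambda(uvw-xyw).\]
Conditions (b) and (c) give $d\psi=0$. A $2$-form is annihilated by $\omega^2$ when its coefficients along $\eta^{12},\eta^{34},\eta^{56}$ add up to zero, so (a) gives $d\beta\wedge\omega^2=0$ for every $1$-form $\beta$. Since $\beta\wedge\omega^2$ is closed, it follows that $\beta\wedge d(\omega^2)=0$ for every $\beta$, whence $d(\omega^2)=0$.
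\end{proof}

\section{Coherent splittings}
In this section we recall the notions that enter Conti's criterion, and show that half-flatness forces $h^{0,3}\neq0$ in the nilpotent case.

A decomposition $\lie{g}^*=V_1\oplus V_2$ with $\dim V_1=2$ is a \emph{coherent splitting} if
\[d(V_1)\subset\Lambda^2V_1,\qquad d(\lie{g}^*)\subset V_1\wedge\lie{g}^*.\]
The first condition says that the annihilator $\lie{a}\subset\lie{g}$ of $V_1$ is an ideal, and the second that $\lie{a}$ is abelian. The complement $V_2$ plays no role.

Let $I$ be the ideal of $\Lambda^*\lie{g}^*$ generated by $V_1$. The number $h^{0,q}$ is defined in \cite{Conti} as the codimension in $H^q(\lie{g})$ of the space of classes that have a representative in $I$. All exact forms lie in $I$, so $h^{0,q}=\dim Z^q/(Z^q\cap I)$. If $\alpha$ generates $\Lambda^2V_1$, then $I$ is the kernel of wedging with $\alpha$. Therefore
\begin{equation}
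\label{eqn:h0q}
h^{0,q}=0\iff\alpha\wedge Z^q=0.
\end{equation}

The first part of the following statement is Conti's obstruction. The second part takes the place of his case analysis.
\begin{theorem}
\label{thm:obstruction}
Let $\lie{g}$ have a half-flat structure. Then no coherent splitting of $\lie{g}$ has $h^{0,3}=h^{0,4}=0$. If $\lie{g}$ is nilpotent, every coherent splitting has $h^{0,3}\neq0$.
\end{theorem}
\begin{proof}
Let $(\omega,\psi)$ be half-flat, and suppose that $h^{0,3}=0$, so that $\alpha\wedge\psi=0$. Proposition~\ref{prop:rank} applies with $x$ a nonzero element of $V_1$, $F=V_1$ and $F'=\lie{g}^*$. It gives $\alpha\wedge\omega^2\neq0$, and so $h^{0,4}\neq0$.

If $\lie{g}$ is nilpotent, the nonzero ideal $\lie{a}$ contains a central vector $z\neq0$. The Lie derivative along $z$ vanishes on $\Lambda^*\lie{g}^*$, so the $3$-form $z\hook\omega^2$ is closed by Cartan's formula. As $z\hook\alpha=0$, we find
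\[\alpha\wedge(z\hook\omega^2)=z\hook(\alpha\wedge\omega^2)\neq0,\]
which contradicts $h^{0,3}=0$.
\end{proof}

\section{The classification}
We now apply these results to the classification of real nilpotent Lie algebras of dimension six \cite{Magnin}, written in the notation of \cite{Salamon}. It states that there are $34$ isomorphism classes, namely the seventeen of Table~\ref{table:HalfFlat}, the ten of Table~\ref{table:NoHalfFlat}, and the following seven:
\begin{equation}
\label{eqn:seven}
\begin{gathered}
(0,0,0,0,13+42,14+23),\quad(0,0,0,0,12,14+23),\quad(0,0,0,0,12,13),\\
(0,0,0,0,12,34),\quad(0,0,0,0,0,12+34),\quad(0,0,0,0,0,12),\quad(0,0,0,0,0,0).
\end{gathered}
\end{equation}
In both tables the parameters $a,b$ range over $\{0,1\}$. The structure constants are rational, so each of these algebras is the Lie algebra of a nilmanifold \cite{Malcev}.

\begin{theorem}[Conti]
\label{thm:classification}
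For a nilpotent Lie algebra $\lie{g}$ of dimension six, the following are equivalent:
\begin{itemize}
\item[(i)] $\lie{g}$ has a half-flat structure;
\item[(ii)] $\lie{g}$ has a coherent splitting, and all of its coherent splittings have $h^{0,3}\neq0$;
\item[(iii)] $\lie{g}$ is isomorphic to one of the $24$ algebras of \eqref{eqn:seven} and Table~\ref{table:HalfFlat}, that is, to none of the ten algebras of Table~\ref{table:NoHalfFlat}.
\end{itemize}
\end{theorem}
The theorem follows from the next two lemmas, which treat the two halves of the list.

\begin{table}[ht]
\caption{Bases satisfying Proposition~\ref{prop:ansatz}; in every row $dx=dy=0$}
\label{table:HalfFlat}
\footnotesize
\setlength{\arraycolsep}{3pt}
\renewcommand{\arraystretch}{1.25}
\[\begin{array}{|l|l|l|l|l|l|c|}
\hline
\lie{g} & x,y,u,v,w,t & du & dv & dw & dt & \lambda\\
\hline
0,0,12,13,23,14\pm a{\cdot}25 & e^1,e^2,e^4,\pm e^5,e^3,e^6 & xw & \pm yw & xy & xu+a\,yv & -1-a\\
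0,0,0,12,14,15+a{\cdot}23+b{\cdot}24 & e^1,e^2,e^5,e^3-be^4,e^4,e^6 & xw & -b\,xy & xy & xu+a\,yv+b(1+a)yw & -1-a\\
0,0,0,0,12,14+25 & e^1,e^2,e^4,e^3-e^5,e^5,e^6 & 0 & -xy & xy & xu+yw & -1\\
0,0,0,12,13,24 & e^1,e^2,e^3,e^6,e^4,e^5 & 0 & yw & xy & xu & -1\\
\hline
0,0,0,12,23,14\pm35 & e^1,e^3,e^4,\mp e^5,e^2,e^6 & xw & \pm yw & 0 & xu-yv & 1\\
0,0,0,12,13,14+35 & e^1,e^3,e^4,e^2-e^5,e^2,e^6 & xw & -xy & 0 & xu-yv+yw & -1\\
0,0,0,0,12,15+34 & e^1,e^3,e^5,-e^4,e^2,e^6 & xw & 0 & 0 & xu-yv & 1\\
0,0,0,12,13,23 & e^1,e^2,e^5,e^6,e^3,e^4 & xw & yw & 0 & xy & 1\\
\hline
0,0,0,12,14-23,15+34 & e^1,e^2,e^4,e^3,e^5,e^6 & xy & 0 & xu-yv & xw-uv & 1\\
\hline
0,0,12,13,14+23,24+15 & e^1,e^2,e^5,e^4,e^3-e^5,e^6 & xv+yu+yw & xu+xw & xy-du & xu+yv & -2\\
0,0,0,12,13,14+23 & e^1,-e^3,e^6,e^4,e^2-e^6,e^5 & xv+yu+yw & xu+xw & -du & -xy & 1\\
\hline
\end{array}\]
\end{table}

\begin{lemma}
\label{lemma:existence}
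The algebras of \eqref{eqn:seven} and Table~\ref{table:HalfFlat} satisfy \textup{(i)} and \textup{(ii)}.
\end{lemma}
\begin{proof}
For the algebras \eqref{eqn:seven}, we apply Proposition~\ref{prop:ansatz} with $\lambda=1$ and
\[(x,y,u,v)=(e^1,e^2,e^3,e^4),\qquad w=\cos\theta\,e^5+\sin\theta\,e^6,\qquad t=-\sin\theta\,e^5+\cos\theta\,e^6.\]
Conditions (a) and (b) hold for every $\theta$: indeed $e^1,\dotsc,e^4$ are closed, while $de^5$ and $de^6$ involve only these forms and contain $e^{14}$, $e^{23}$ only in the combination $e^{14}+e^{23}$. The two sides of (c) differ by $f(\theta)e^{1234}$, where $f$ is continuous and $f(\theta+\pi)=-f(\theta)$. Hence (c) holds for some $\theta$.

For the remaining algebras we take the basis given in Table~\ref{table:HalfFlat}, whose differentials are obtained by substitution. Condition (a) holds because $wt$ never occurs, and $xv$, $yu$ occur only in the combination $xv+yu$. In each row we also see that
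\[d\tau=-x\wedge du-y\wedge dv=0,\qquad d(xyw)=xy\wedge dw=0.\]
This gives (b), and reduces (c) to $\tau\wedge dt=\lambda\,d(uvw)$. Let $k_1,k_2,k_3$ be the coefficients of $xy$ in $du,dv,dw$, and let $m,n,p,q$ be the coefficients of $xw,yw,xu,yv$ in $dt$. Then
\begin{align*}
d(uvw)=du\wedge vw+dv\wedge wu+dw\wedge uv&=xy\wedge(k_1\,vw+k_2\,wu+k_3\,uv),\\
\tau\wedge dt&=xy\wedge\bigl(m\,vw+n\,wu-(p+q)\,uv\bigr).
\end{align*}
Indeed, all other terms have a repeated factor, apart from two terms $\pm yuvw$ in the last two rows, which cancel. So (c) amounts to
\[(m,n,-p-q)=\lambda(k_1,k_2,k_3),\]
and this holds in each row for the value of $\lambda$ shown. We have proved (i).

In the structure equations of each of the $24$ algebras, either all monomials contain $e^1$ or $e^2$, or all monomials contain $e^1$ or $e^3$; the two $1$-forms in question are closed. Their span therefore defines a coherent splitting, and (ii) follows from Theorem~\ref{thm:obstruction}.
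\end{proof}

\begin{table}[ht]
\caption{The ten remaining algebras; $d$ maps each entry to the $3$-form at the top of its column}
\label{table:NoHalfFlat}
\small
\renewcommand{\arraystretch}{1.25}
\[\begin{array}{|l|c|c|c|c|c|c|}
\hline
\lie{g} & e^{123} & e^{124} & e^{125} & e^{126} & e^{134} & e^{135}\\
\hline
0,0,12,13,14,15+a{\cdot}23 & e^{24} & e^{25} & e^{26} & e^{36}-e^{45} &&\\
0,0,0,12,14,24 & e^{43} & e^{25} & e^{45} & e^{46} &&\\
0,0,0,12,13+42,14+23 & e^{43} & e^{26} & e^{45}+e^{36} & e^{46}-e^{35} &&\\
0,0,0,12,14,13+42 & e^{43} & e^{25} & e^{45} & e^{46}+e^{35} &&\\
0,0,0,12,13+14,24 & e^{43} & e^{61} & e^{45}+e^{35} & e^{46} &&\\
0,0,0,12,13,14 & e^{43} & e^{26} & e^{45}+e^{36} & e^{46} &&\\
0,0,0,0,12,15 & e^{53} & e^{54} & e^{26} & e^{56} &&\\
\hline
0,0,12,13,14+a{\cdot}23,34+52 & e^{24} & e^{25} & \frac12(e^{35}+e^{16}) & & \frac12(e^{35}-e^{16}) & e^{45}-ae^{26}\\
\hline
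\end{array}\]
\end{table}

\begin{lemma}
\label{lemma:nonexistence}
The algebras of Table~\ref{table:NoHalfFlat} satisfy neither \textup{(i)} nor \textup{(ii)}.
\end{lemma}
\begin{proof}
On the eight algebras of the first seven rows, $V_1=\Span{e^1,e^2}$ defines a coherent splitting. The table shows that $e^{12}\wedge\lie{g}^*$ consists of exact forms. By \eqref{eqn:Stokes} we get $e^{12}\wedge\lie{g}^*\wedge Z^3=0$, hence $e^{12}\wedge Z^3=0$, and $h^{0,3}=0$ by \eqref{eqn:h0q}. Thus (ii) fails, and so does (i) by Theorem~\ref{thm:obstruction}.

On the two algebras of the last row, set
\[x=e^1,\qquad F=\Span{e^1,e^2,e^3},\qquad F'=\Span{e^1,\dotsc,e^5}.\]
Then $x\wedge F$ is spanned by $de^3$ and $de^4$, and the table shows that $x\wedge F\wedge F'$ consists of exact forms. By \eqref{eqn:Stokes}, a half-flat structure would satisfy both $x\wedge F\wedge F'\wedge\psi=0$ and $x\wedge F\wedge\omega^2=0$, contrary to Proposition~\ref{prop:rank}. So (i) fails. A coherent splitting would give an abelian ideal $\lie{a}$ of codimension two. The quotient $\lie{g}/\lie{a}$, being nilpotent of dimension two, would be abelian, so $[\lie{g},\lie{g}]\subset\lie{a}$ would be abelian too. However, the dual basis vectors $e_3,e_4$ lie in $[\lie{g},\lie{g}]$, and $[e_3,e_4]=-e_6$. So (ii) fails as well.
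\end{proof}

Since the two lemmas cover all $34$ algebras, Theorem~\ref{thm:classification} is proved.

We close by noting that the finer trichotomy of \cite{Conti} is also recovered. On the first eight algebras of Table~\ref{table:NoHalfFlat} the form $e^{12}$ is exact, so the splitting used above has $h^{0,4}=0$ by \eqref{eqn:Stokes} and \eqref{eqn:h0q}. Thus $24$ algebras are half-flat, eight have a coherent splitting with $h^{0,3}=h^{0,4}=0$, and two have no coherent splitting.

\end{document}
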